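# Generalized entropies and the critical size of open scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open network is the subnetwork induced by a set of nodes of a large unknown network. Simulations have suggested that a random open network needs about half of the nodes of a scale-free network to convey its Rényi mutual entropies. We determine the critical size for networks with $n$ nodes, degree exponent $\tau>2$ and arbitrary wiring. It is of order $n^{1-1/\tau}$, divided by $(\log n)^{1/\tau}$ when $\tau$ is an integer. Above this size, an explicit rule that knows neither $n$ nor $\tau$ recovers the entropies of all orders with bounded error. Below it, no method can. We also find the law obeyed by the uncorrected entropies, and the best error attainable from smaller samples.

A large network can seldom be recorded in full, so it matters how many nodes must be examined before the part describes the whole. Gudkov and Montealegre [1,2] asked this for open networks, with Rényi mutual entropies as the measure of structure. In a simulated scale-free network of 5000 nodes, they found that random open networks reach 90% of the full entropy at about half of the full size. Random sampling is known to distort a power law at small degrees [3] while keeping its tail exponent at a fixed sampling fraction [4], and estimators based on sampled networks have been proposed and tested [5–8]. To our knowledge, the size at which the tail becomes recoverable has not been determined.

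Two rigorous results come closest. Klusowski and Wu [9] found the optimal size of an open network for counting motifs under a bound on the maximal degree. For star counts dominated by the largest hub, that size is proportional to $n$. Eden et al. [10] approximate the whole degree distribution of a sparse power-law network with $n^{1-1/\tau}$ queries, up to logarithms. Their queries return true degrees and random neighbors, and so reach the hubs. An open network supplies neither. We show that it still determines the entropies at this scale, and we prove a matching lower bound.

Let $G$ be a simple network with degrees $d_i$, and let $M=\sum_i d_i$. The mutual entropy of [1,2] is the sum of the Rényi entropies of the two marginals of the normalized adjacency matrix, minus the joint entropy $\log M$:

$$H_q(G)=\frac{2}{1-q}\log\sum_{d_i>0}\Big(\frac{d_i}{M}\Big)^q-\log M=\log M-2\log\|D\|_{q-1}. \qquad (1)$$

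Here $D$ is the degree of a random end of a random link, and $\|D\|_r=(\mathrm E D^r)^{1/r}$. Limits are taken at $r=0$ and $r=\infty$, so that $q\in[0,\infty]$.

Write $a=\tau-1$ and $N_G(t)=\#\{i:d_i\ge t\}$. The class $\mathcal G(n,\tau,K)$ consists of all networks on $n$ nodes, none isolated, with

$$K^{-1}nt^{-a}-1\le N_G(t)\le Knt^{-a}\qquad\text{for all } t\ge1. \qquad (2)$$

Nothing is assumed about clustering or degree correlations. We observe $G[S]$, where $S$ is a uniformly random set of $s$ nodes, and put $p=s/n$.

Throughout, $2<\tau_0\le\tau\le\tau_1$ and $n$ is large. The positive constants $c,C$ depend only on $\tau_0,\tau_1,K$ and a failure probability $\varepsilon$, unless stated otherwise. They may change from line to line, and $\asymp$ means equality up to such constants. Define

$$s_*(n,\tau)=\frac{n}{(n\ell)^{1/\tau}},\qquad \ell=\ell(\tau)=\min\Big\{\log n,\ \frac1{\lceil\tau\rceil-\tau}\Big\}, \qquad (3)$$

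with $\ell=\log n$ for integer $\tau$.

**Theorem 1 (critical size).**

(a) *There are estimators $\hat H_q$ and $\hat\tau$, computed from $G[S]$ alone, with the following property. If $G\in\mathcal G(n,\tau,K)$ and $s\ge Cs_*(n,\tau)$, then with probability at least $1-\varepsilon$,*

$$\sup_{0\le q\le\infty}|\hat H_q-H_q(G)|\le C,\qquad |\hat\tau-\tau|\le C/\log n.$$

(b) *Fix $\tau>\tau_0$ and $q\ge\tau-1$. There is $K'$ such that for every $T$ there is $c_T>0$ for which the following holds when $n$ is large and $s\le c_Ts_*(n,\tau)$. Take any $B\in\mathcal G(n,\tau,K)$ and any estimator of $H_q$, which may know $n$, $B$ and the node labels. Then adding links to $B$ yields a network in some $\mathcal G(n,\tau',K')$, with $\tau_0\le\tau'\le\tau$, on which the error exceeds $T$ with probability at least $0.4$.*

For fixed $\tau$ and $\tau'\le\tau$ we have $s_*(n,\tau')=O(s_*(n,\tau))$. This is immediate for noninteger $\tau$, and follows from $n^x/x\ge\log n$ for integer $\tau$. The two parts therefore match. For example, exponents up to $\tau=3$ require a number of nodes of exact order $n^{2/3}(\log n)^{-1/3}$.

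We begin by describing the degrees of an open network. The upper bound in (2) holds for all $t>0$. With $t_0=\lceil\tau_1\rceil\ge a+1$, integrating it gives

$$\sum_{d_i\ge y}d_i\le Cny^{1-a},\qquad \sum_{d_i<y}d_i^{t_0}\le Cny^{t_0-a},\qquad n\le M\le Cn. \qquad (4)$$

**Lemma 1.** *Let $R(t)$, $t\ge1$, be nonincreasing in $t$, with each $R(t)$ a sum of independent Bernoulli variables. If $\mathrm ER(t)\le A\theta t^{-a}$ for all $t$, then with probability $1-\varepsilon$ we have $R(t)\le C\theta t^{-a}$ for all $t$. If $\mathrm ER(t)\ge A^{-1}\theta t^{-a}-1$ for all $t$, then with probability $1-\varepsilon$ we have $R(t)\ge c\theta t^{-a}-1$ for all $t$. The constants depend on $A$ but not on $\theta$.*

*Proof.* By monotonicity it suffices to treat $t=2^j$. Put $\theta_j=\theta2^{-ja}$. The variance is at most the mean, so by Chebyshev's inequality either bound fails at level $j$ with probability $O(1/\theta_j)$. These probabilities sum to less than $\varepsilon/2$ over the levels with $\theta_j\ge C_1$, if $C_1$ is large.

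At the other levels the lower bound is trivial once $c\le1/C_1$. For the upper bound, $R$ vanishes from the first level with $A\theta_j\le\varepsilon/4$ onward, except with probability $\varepsilon/4$. Markov's inequality handles the boundedly many levels in between. ∎

Lemma 1 also shows that standard models satisfy (2) with probability $1-\varepsilon$, for some $K=K(\varepsilon)$. For independent positive degrees with tail of order $t^{-a}$ this is immediate.

For preferential attachment [11], let each new node send $m$ links one at a time, and use the embedding of [12]. Each node runs an independent rate-one Yule process from its initial degree, and a node is added after every $m$ births. The $j$th waiting time has rate $2j+O(1)$, so with probability $1-\varepsilon$ every node $i$ arrives at a time within $C$ of $\frac12\log i$. Its final degree then lies between the values of its own process at times $(\frac12\log(n/i)\pm C)_+$. The value at time $u$ is a sum of boundedly many geometric variables of mean $e^u$, so Lemma 1 applies to these bounds with $\theta=n$ and $a=2$. Merging parallel links divides degrees by at most $m$. Hence (2) holds with $\tau=3$.

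Now let $X_i$ be the number of neighbors of $i$ in $S$, and put

$$N(t)=\#\{i\in S:X_i\ge t\},\qquad M'=\sum_{i\in S}X_i,\qquad \lambda=np^\tau=sp^a.$$

All counts in Lemmas 2 and 3 increase with $S$. Except with probability $O(1/s)$, we can couple $S$ between two sets that contain each node independently, with probabilities $p/2$ and $\min(1,2p)$. Constant factors in $p$ affect only the constants, so we prove those two lemmas for independent sampling.

**Lemma 2.** *If $s\ge C\sqrt n$, then with probability $1-\varepsilon$,*

$$M'\asymp np^2,\qquad N(t)\ge c\lambda t^{-a}-1\ \ (t\ge1),\qquad N(t)\le C\lambda t^{-a}\ \ (t\ge t_0). \qquad (5)$$

*Proof.* The upper bound on $M'$ is Markov's inequality. By (4), for a large constant $y$, at least half of the links have both degrees below $y$. Each of these meets fewer than $2y$ others, so the number of them sampled has variance at most $2y$ times its mean. Chebyshev's inequality gives the lower bound on $M'$.

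For the upper bound on $N$, take integer $t\ge t_0$. By Lemma 1, there are at most $C\lambda t^{-a}$ sampled nodes with $d_i\ge t/(2ep)$, simultaneously for all $t$. Any other node satisfies

$$\Pr(X_i\ge t)\le(epd_i/t)^t\le2^{t_0-t}(epd_i/t)^{t_0}.$$

By (4), the number $R'(t)$ of these other nodes counted in $N(t)$ has mean at most $C2^{-t}\lambda t^{-a}$. Markov's inequality for $\sum_t t^aR'(t)/\lambda$ finishes this bound.

For the lower bound, Lemma 1 gives at least $c\lambda t^{-a}-1$ sampled nodes with $d_i\ge2t/p$, for all $t$. By Chernoff's bound, the expected number of them with $X_i<t$ is at most $Ce^{-t/4}\lambda t^{-a}$. Markov's inequality and a union bound make this number at most $\frac c2\lambda t^{-a}$ for all integers $t$ above a constant. Monotonicity covers the remaining $t$. ∎

This gives the uncorrected entropies, and with them the ratio $F_q=H_q(G[S])/H_q(G)$ studied in [1]. Let $Y$ satisfy $\Pr(Y>x)=x^{1-a}$ for $x\ge1$, and define

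$$\tilde D=\max\{1,\ p\min(Y,(np)^{1/a})\},\qquad \Psi_q(n,a,p)=\log(np^2)-2\log\|\tilde D\|_{q-1}. \qquad (6)$$

**Theorem 2 (uncorrected entropies).** *Let $G\in\mathcal G(n,\tau,K)$.*

(a) *If $s\ge C\sqrt n$, then $\sup_q|H_q(G[S])-\Psi_q(n,a,p)|\le C$ with probability $1-\varepsilon$. Taking $s=n$ gives $\sup_q|H_q(G)-\Psi_q(n,a,1)|\le C$.*

(b) *Fix $\tau$, $q<\tau-1$ and $\delta,\eta\in(0,1)$, and put $s_\delta=nM^{-1/2}e^{(1-\delta)H_q(G)/2}$, which is of order $n^{1-\delta/2}$. The probability that $F_q\ge1-\delta$ tends to $1$ if $s\ge(1+\eta)s_\delta$, and to $0$ if $s\le(1-\eta)s_\delta$.*

*Proof.* (a) Let $D'$ be the degree of a random link end in $G[S]$. Then

$$\Pr(D'\ge t)=\frac{1}{M'}\Big(tN(t)+\int_t^\infty N(x)\,dx\Big).$$

On the event (5), this is at most $C(p/t)^{a-1}$ for $t\ge t_0$, and it vanishes for $t>C\max(1,\lambda^{1/a})$. It is at least $c(p/t)^{a-1}$ for $1<t\le c\lambda^{1/a}$. On the other hand, $\Pr(\tilde D\ge t)$ equals $(p/t)^{a-1}$ for $1<t\le\lambda^{1/a}$, and vanishes for $t>\max(1,\lambda^{1/a})$.

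Since $a-1\ge\tau_0-2>0$, the constants can be absorbed into a change of scale. Thus $D'$ lies stochastically between $c\tilde D$ and $C\tilde D$. Every power mean respects stochastic order, so (1) gives the claim.

(b) By (a), $H_q(G)=\log n+O(1)$. Suppose first that $\sqrt n\ll s\ll n$. In the link count of Lemma 2, the links with an end of degree at least $y$ contribute $O(np^2y^{1-a})$ in mean. Letting $y$ grow slowly and coupling with rates $(1\pm o(1))p$ gives $M'/(p^2M)\to1$ in probability. Moreover,

$$\mathrm E\sum_{i\in S}X_i1_{X_i\ge2}\le p^2\sum_i d_i\min(1,pd_i)=o(np^2),$$

so $D'=1$ on a fraction $1-o(1)$ of the link ends. By the comparison in (a), $\|D'\|_r$ is bounded in probability for some $r>\max(q-1,0)$. Hölder's inequality then gives $\|D'\|_{q-1}\to1$. Therefore, in probability,

$$H_q(G[S])=\log(p^2M)+o(1)=(1-\delta)H_q(G)+2\log(s/s_\delta)+o(1).$$

If $s$ is of order $n$, part (a) gives $F_q\to1$. If $s=O(\sqrt n)$, then $M'$ is bounded in probability and the criterion fails. ∎

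At the tolerance $\delta=0.1$ used in [1], the critical fraction thus decays as $n^{-1/20}$. This is slow enough to pass for a constant in a simulation of a single size.

To see the dependence on $q$, integrate the tail of $\tilde D$:

$$\mathrm E\tilde D^{q-1}=1+(q-1)p^{a-1}\int_1^{\max(1,\lambda^{1/a})}x^{q-a-1}dx. \qquad (7)$$

Put $\kappa_q(\tau)=(q-a)/(a(q-1))$ for $q>a$, and $\kappa_q(\tau)=0$ otherwise. For $s=n^\alpha$ with $1/2<\alpha\le1$, equations (6) and (7) give, in probability,

$$H_q(G[S])/\log n\ \to\ \min\{2\alpha-1,\ 1-2\alpha\kappa_q(\tau)\}. \qquad (8)$$

For $q>\tau-1$ the entropy of the open network therefore rises above that of the whole network before returning to it.

A much smaller sample suffices if we extrapolate. Let $\Delta$ be the largest degree in $G[S]$, and let $W=N(\Delta)$ be the number of nodes that attain it. Define

$$\Lambda_k(b,z)=s\int_1^\infty\min\{1,(zx/k)^k\}\,x^{-b-1}dx,$$

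which decreases from $\infty$ to $0$ as $b$ runs over $(0,\infty)$. The estimators are given by

$$\hat p=M'/s,\qquad \hat n=s/\hat p,\qquad \Lambda_\Delta(\hat a,\hat p)=W,\qquad \hat\tau=\hat a+1,\qquad \hat H_q=\Psi_q(\hat n,\hat a,1). \qquad (9)$$

They are set to zero if the sample has no link or $\hat a\le1$. The use of induced links to estimate $n$ appears in [13].

Write $\Lambda_k=\Lambda_k(a,p)$. For $k\ge a$, the substitution $u=px/k$ gives

$$\Lambda_k=\lambda k^{-a}\Big(\frac1a+\int_{p/k}^1u^{k-a-1}du\Big)\asymp\lambda k^{-a}\Big(1+\min\Big\{\log\frac kp,\ \frac1{k-a}\Big\}\Big). \qquad (10)$$

Close to the critical size $\Delta$ is bounded, and the information lies in $W$. The next lemma controls this regime for every wiring.

**Lemma 3.** *Fix $\lambda_0$ and $k_1$, on which the constants may depend, and suppose $1/\log n\le\lambda\le\lambda_0$. With probability $1-\varepsilon$, every integer $k\in[a,k_1]$ satisfies*

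$$N(k)\le C\Lambda_k,\qquad Z_k:=\sum_{i\in S}\binom{X_i}{k}\ge c\Lambda_k-1.$$

*Proof.* By (2) and (10),

$$\mathrm EN(k)\le p\sum_i\min(1,pd_i)^k\le Cnp^{k+1}\Big(1+\int_1^{1/p}x^{k-a-1}dx\Big)\le C\Lambda_k,$$

and Markov's inequality gives the first bound.

For the second, delete all nodes of degree above $1/p$ and call the result $G'$. Let $1\le x\le c/p$. In $G$, at least $K^{-1}n(2x)^{-a}-1$ nodes have degree at least $2x$. At most $Knx^{-a}(px)^a$ nodes are deleted. By (4), at most $Cnx^{-a}(px)^{a-1}$ nodes lose $x$ or more links. Also $nx^{-a}\ge np^a=\lambda/p\to\infty$. For small $c$ it follows that $N_{G'}(x)\ge c'nx^{-a}$, with $c'>0$ a constant.

Let $Z'\le Z_k$ count the stars of $G'$ with $k$ leaves whose nodes are all sampled. Then

$$\mathrm EZ'=p^{k+1}\sum_{j\ge k}\binom{j-1}{k-1}N_{G'}(j)\ge c\lambda\int_{kp}^{c}u^{k-a-1}du\ge c\Lambda_k.$$

We bound the variance as in [9]. Degrees in $G'$ are at most $1/p$, so a given star meets at most $Cp^{-j}$ stars that have exactly $j$ nodes outside it. Each such pair is sampled with probability $p^{k+1+j}$. Hence $\operatorname{Var}Z'\le C\,\mathrm EZ'$.

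Chebyshev's inequality gives the second bound when $\Lambda_k$ exceeds a large constant. Otherwise it is trivial for small $c$. ∎

*Proof of Theorem 1(a).* Let $s\ge C_*s_*$, which means $\lambda\ell\ge C_*^\tau$. Since $\tau_0>2$, Lemma 2 applies and gives $\hat p\asymp p$ and $\hat n\asymp n$. We claim that, on the events of Lemmas 2 and 3,

$$\Delta\ge a,\qquad W\asymp\Lambda_\Delta,\qquad \log(\Delta/p)\ge c\log n. \qquad (11)$$

First suppose $\lambda\ge\lambda_0$, a large constant. The lower bound in (5) gives $\Delta\ge c\lambda^{1/a}\ge t_0$. The upper bound then gives $1\le W\le C\lambda\Delta^{-a}\le C$. By (10), $\Lambda_\Delta\asymp\lambda\Delta^{-a}\asymp W$. Also $\Delta/p\ge cs^{1/a}$, so (11) holds.

Now suppose $\lambda<\lambda_0$. Then $\log(1/p)\asymp\log n$, and (5) bounds $\Delta$ by a constant $k_1$. By (10), $\Lambda_{\lceil a\rceil}\asymp\lambda\ell$. If $C_*$ is large, Lemma 3 gives $Z_{\lceil a\rceil}>0$, so $\Delta\ge\lceil a\rceil$. Since $Z_\Delta=N(\Delta)=W$, the same lemma gives

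$$\max(1,\ c\Lambda_\Delta-1)\le W\le C\Lambda_\Delta.$$

This proves (11).

Put $f(b)=\Lambda_\Delta(b,\hat p)$. A change of variable shows that $\Lambda_k(a,z)\le\Lambda_k(a,\gamma z)\le\gamma^a\Lambda_k(a,z)$ for all $k$ and $\gamma\ge1$. Hence $f(a)\asymp W=f(\hat a)$.

We have $f(b)/f(a)=\mathrm Ee^{-(b-a)V}$, where $V\ge0$ has density proportional to $\min\{1,(\hat pe^v/\Delta)^\Delta\}e^{-av}$. Because $\Delta\ge a$, this density is nondecreasing on $[0,L]$, where $L=\log(\Delta/\hat p)\ge c\log n$. So $V$ stochastically dominates the uniform law on $[0,L]$, and for $u>0$,

$$f(a+u)/f(a)\le1/(uL),\qquad f(a-u)/f(a)\ge e^{uL/2}.$$

It follows that $|\hat a-a|\le C/\log n$.

Finally, at $p=1$ we can write $\log\tilde D=\min\{\zeta/(a-1),(\log n)/a\}$, with $\zeta$ a standard exponential variable. Replacing $(n,a)$ by $(\hat n,\hat a)$ multiplies this quantity by $1+O(1/\log n)$, and so changes it by at most $C$. Every power mean of $\tilde D$ changes by a bounded factor. Theorem 2(a) completes the proof. ∎

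To show that smaller samples fail, we hide a heavier tail behind matching moments. Moment matching is a standard device and was used for sampled graphs in [9]. Here it has to preserve (2) on top of an arbitrary given network.

**Lemma 4.** *Let $B\in\mathcal G(n,\tau,K)$ and $\tau_0\le\tau'\le\tau$. Put $a'=\tau'-1$ and $k=\lceil a'\rceil$, and suppose $a'-(k-1)\ge\gamma>0$. The constants may depend on $\gamma$. There are random networks $G_0,G_1\supseteq B$ on the same nodes, and a constant $K'$, such that:*

(i) *each of the events $G_0\in\mathcal G(n,\tau,K')$ and $G_1\in\mathcal G(n,\tau',K')$ has probability at least $0.99$;*

(ii) *the labeled open networks $G_0[S]$ and $G_1[S]$ are within total variation distance $Cnp^{\tau'}\ell(\tau')$.*

*Proof.* Let $\xi^*=\lfloor\min(Y',n^{1/a'})\rfloor$, where $\Pr(Y'>x)=x^{-a'}$ for $x\ge1$. Let $L_0,\dots,L_{k-1}$ be the Lagrange polynomials for the points $0,\dots,k-1$. The weights $w_j=\mathrm EL_j(\xi^*)$ sum to one. They are bounded because $a'\ge k-1+\gamma$. For a small constant $\rho>0$, define the probability laws

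$$\mu_0=\sum_{j<k}\Big(\frac{1-\rho}k+\rho w_j\Big)\delta_j,\qquad \mu_1=\frac{1-\rho}k\sum_{j<k}\delta_j+\rho\,\mathrm{Law}(\xi^*).$$

They give the same expectation to every polynomial of degree below $k$.

Split the nodes into halves $U$ and $U'$. To build $G_h$, let each $u\in U$ independently draw $\xi_u$ from $\mu_h$ and select a uniformly random subset of $U'$ of that size. Link $u$ to every selected node to which it is not already linked in $B$.

(i) The number $A_w$ of times a node $w\in U'$ is selected is binomial with bounded mean. By Markov's inequality, $\sum_wA_w^a\le Cn$ with probability $0.999$, and then $\#\{w:A_w\ge t\}\le Cnt^{-a}$ for all $t$. Under $\mu_0$ the $\xi_u$ are bounded, so $G_0$ inherits both sides of (2) from $B$, with a larger constant.

Under $\mu_1$, Lemma 1 places $\#\{u:\xi_u\ge t\}$ between $cnt^{-a'}-1$ and $Cnt^{-a'}$ for all $t$, with probability $0.999$. The degree of $u$ lies between $\xi_u$ and $\xi_u$ plus its degree in $B$. This gives (2) for $G_1$ with exponent $\tau'$.

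(ii) Condition on $S$, and let $v=|S\cap U'|$. For $u\in S\cap U$, let $X$ be the number of its selected nodes that lie in $S$. Given $X$, these form a uniform subset of $S\cap U'$. Different $u$ are independent, so it suffices to bound the distance between the two laws of $X$ and multiply by $s$. We have

$$\mathrm E\Big[\binom Xl\,\Big|\,\xi\Big]=\binom\xi l\binom vl\Big/\binom{|U'|}l\le(3p\xi)^l.$$

Thus $\mathrm E[L_j(X)\mid\xi]$ is a polynomial in $\xi$ of degree below $k$. Under $\mu_0$ we have $X<k$, so

$$\Pr\nolimits_0(X=j)=\mathrm E_0L_j(X)=\mathrm E_1L_j(X)=\Pr\nolimits_1(X=j)+\mathrm E_1[L_j(X)1_{X\ge k}].$$

For $x\ge k$, both $1$ and $|L_j(x)|$ are at most $C\binom x{k-1}\le Ck\binom xk$. The distance between the laws of $X$ is therefore at most

$$C\,\mathrm E_1\min\{(p\xi)^{k-1},(p\xi)^k\}\le Cp^{a'}\Big(1+\int_p^1u^{k-a'-1}du+\int_1^\infty u^{k-a'-2}du\Big)\le Cp^{a'}\ell(\tau').$$

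Multiplying by $s=np$ proves (ii). ∎

The argument for $G_1$ uses only the upper bound in (2) for $B$, and the absence of isolated nodes. Applied to a path, it shows that for each $\tau$ the class contains connected networks once $K$ is large.

*Proof of Theorem 1(b).* Take $\tau'=\tau-u/\log n$, with $u$ a large constant. For large $n$ we have $\lceil a'\rceil=\lceil a\rceil$, and Lemma 4 applies with $\gamma$ and $K'$ independent of $u$. Since $\ell(\tau')\le\ell(\tau)$ and $p^{\tau'}\le e^up^\tau$, the total variation distance is at most $Ce^u(s/s_*)^\tau$.

By (7), as $n\to\infty$,

$$\Psi_q(n,a,1)-\Psi_q(n,a',1)\ \to\ \begin{cases}\dfrac{2qu}{(q-1)a^2},&q>a,\\[2mm] \dfrac2{a-1}\log\dfrac{e^{u/a}-1}{u/a},&q=a.\end{cases}$$

Both limits grow without bound in $u$. By Theorem 2(a), we can choose $u$ so that the entropy of any member of $\mathcal G(n,\tau,K')$ exceeds that of any member of $\mathcal G(n,\tau',K')$ by more than $2T$. Then choose $c_T$ so that the distance is at most $0.1$.

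An estimate accurate to within $T$ now tells the two classes apart. So the probabilities that $G_h$ lies in its class and the error exceeds $T$, for $h=0,1$, sum to at least $1-0.1-0.02$. One of them exceeds $0.4$, and so does the error probability for some fixed network in that class. ∎

For $q>\tau-1$, the bounded error in Theorem 1(a) cannot be made to vanish with $s=o(n)$, once $K$ is large. Joining one node to $Cn^{1/a}$ further nodes changes $H_q$ by a constant, and $S$ misses that node with probability $1-p$.

The same tools give the best error for every order and every sample exponent above $1/2$.

**Theorem 3 (optimal error).** *Fix $q$ and let $s=\lfloor n^\alpha\rfloor$, with $1/2<\alpha<1$. Let $\bar\tau$ be the point of $[\tau_0,\tau_1]$ closest to $1/(1-\alpha)$, and put $r=\kappa_q(\bar\tau)-\kappa_q(\tau_1)$. Over the classes $\mathcal G(n,\tau,K)$ with $\tau\in[\tau_0,\tau_1]$, some estimator has error at most $(r+o(1))\log n$ with probability tending to one. For every $\eta>0$ and all sufficiently large $K$, every estimator has error above $(r-\eta)\log n$, with probability at least $0.4$, on some network in these classes.*

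*Proof.* If $\Delta>\log s$, use (9). On the event (5), this case occurs only when $\lambda\ge c(\log s)^a$, and then Theorem 1(a) applies.

If $\Delta\le\log s$, then (5) gives $\lambda=n^{o(1)}$ or smaller, so $\tau\ge\bar\tau-o(1)$. By (8) at $\alpha=1$, the ratio $H_q(G)/\log n$ lies between $1-2\kappa_q(\bar\tau)$ and $1-2\kappa_q(\tau_1)$, up to $o(1)$. Output the midpoint times $\log\hat n$, using $\log s/\log\hat n$ for $\alpha$.

For the lower bound we may assume $r>0$, so that $1/(1-\alpha)\le\bar\tau<\tau_1$. Apply Lemma 4 with $\tau=\tau_1$ and a fixed noninteger $\tau'$ slightly above $\bar\tau$. The distance tends to zero, while by (8) the entropies differ by more than $2(r-\eta)\log n$. Conclude as in Theorem 1(b). ∎

In conclusion, the critical size of a random open network is a vanishing fraction of a scale-free network. The uncorrected entropies of order $q<\tau-1$ meet a relative tolerance $\delta$ at the sharp threshold $s_\delta$, of order $n^{1-\delta/2}$. Extrapolation from four numbers (the sample size, the number of links, the largest degree and its multiplicity) recovers all orders with bounded error at size $s_*$, and no method does so at a smaller order of size. These results hold for every wiring, but they require the power law (2) to extend to the largest degrees. Some such assumption is unavoidable, because the $o(n/s)$ largest hubs are almost always absent from the sample. The constants have not been optimized, so the theorems describe growth with $n$ and do not give a numerical threshold at 5000 nodes.
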